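\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\Surj}[1]{\textsc{Surjective $#1$-Colouring}}
\newcommand{\Ret}[1]{\textsc{$#1$-Retraction}}
\newcommand{\Comp}[1]{\textsc{$#1$-Compaction}}

\title{Surjective $H$-Colouring beyond Reflexive Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed digraph $H$, \Surj{H} asks whether an input digraph has a homomorphism onto the vertex set of $H$. Larose, Martin and Paulusma proved that, for a reflexive tournament $H$, this problem is \NP-complete if $H$ has a directed cycle and is in \NL\ otherwise. We show that the hardness does not depend on $H$ being a tournament: the problem is \NP-complete for \emph{every} reflexive oriented graph with a directed cycle. More generally, it is \NP-complete for every digraph whose looped vertices induce a strong component that cannot be shrunk to a point by contracting double edges. We deduce a dichotomy for reflexive out-tournaments and in-tournaments, which contains the known dichotomies for reflexive tournaments and reflexive directed cycles.

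On these classes the problem has the same complexity as \Ret{H}. We show that, unless $\Ptime=\NP$, this agreement fails both for reflexive semicomplete digraphs and for reflexive undirected graphs, which answers a question of Zhuk. Our undirected example also separates \Surj{H} from \Comp{H}.
\end{abstract}

\section{Introduction}

Fix a digraph $H$. The problem \Surj{H}, also called \textsc{$H$-Vertex-Compaction}, is to decide whether a given digraph $G$ has a homomorphism to $H$ that uses every vertex of $H$. It has two close relatives. In \Comp{H} the homomorphism must also use every non-loop edge of $H$. In \Ret{H} the input contains a copy of $H$, on which the homomorphism must be the identity. A polynomial-time algorithm for retraction gives one for compaction, which in turn gives one for surjective colouring; see \cite{BKM,LMP,Vikas}.

Retraction problems are constraint satisfaction problems with constants, so they are classified by the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{ZhukCSP}. No such classification is known for surjective colouring. The difficulty is that a reduction cannot precolour vertices. It has to control all surjective homomorphisms, including those that collapse the intended copy of $H$ and find the missing colours inside the gadgets.

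Larose, Martin and Paulusma \cite{LMP} overcame this difficulty for reflexive tournaments. Their main theorem says that \Surj{H} is in \NL\ if such a tournament $H$ is transitive, and is \NP-complete otherwise. Using a criterion of Chen \cite{Chen14}, they also proved hardness for reflexive digraphs on at least three vertices that are \emph{endo-trivial}, meaning that each endomorphism is constant or an automorphism. This covers the reflexive directed cycles of length at least three. They pointed to reflexive oriented graphs as the likely limit of their methods, and to reflexive semicomplete digraphs as another natural class to study.

Since then, Zhuk \cite{ZhukNR} has proved the No-Rainbow problem \NP-complete, and Chen \cite{Chen20} has placed this and several other hardness proofs in one algebraic framework. For reflexive digraphs whose underlying graph is a cycle, Larivi\`ere, Larose and Pazmi\~no Pullas \cite{LLP} described the surjective polymorphisms (see also \cite{KLP}), and Korchagin \cite{Korchagin} obtained hardness results for surjective colouring. On the retraction side, Gyenizse, Mar\'oti and Z\'adori showed that if a reflexive digraph has a Taylor polymorphism, then each of its strong components shrinks to a point under repeated contraction of double edges; see \cite[Theorem 1.1]{GMZ}. When this fails, \Ret{H} is therefore \NP-complete.

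Hardness of retraction cannot simply be transferred, however. Zhuk \cite{ZhukNR} found a $5$-ary relation whose surjective problem is tractable although its problem with constants is \NP-complete. He asked whether this can happen for a binary relation \cite[Questions 1 and 2]{ZhukNR}. Whether the three problems above can differ in complexity for a graph is also left open in \cite{LMP}. The polynomial equivalence of compaction and vertex-compaction is recorded in \cite{ZhukNR} as a conjecture of Winkler, Vikas and others.

\medskip\noindent
\textbf{Our Results.}
Our main result, Theorem~\ref{t-main}, is that \Surj{H} is \NP-complete whenever the subgraph induced by the looped vertices of $H$ has a strong component that does not shrink to a point in the above sense. Nothing is assumed about the rest of $H$. In particular:
\begin{quote}
\emph{\Surj{H} is \NP-complete for every reflexive oriented graph $H$ that contains a directed cycle.}
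\end{quote}
This contains the hardness results of \cite{LMP} for tournaments, directed cycles and endo-trivial digraphs. For targets whose underlying graph is a cycle, Theorem~\ref{t-main} overlaps with the work of Korchagin.

The proof in \cite{LMP} uses the fact that a tournament retracts onto a copy of each of its endomorphic images. General oriented graphs lack this property, and we make no use of retracts. Instead, in Section~\ref{s-powers}, we prove that a homomorphism from a power of a strongly connected reflexive digraph to an oriented graph can be controlled by fixing a bounded number of coordinates.

In Section~\ref{s-dich} we turn this into the main theorem by a reduction from Label Cover. We then obtain a dichotomy for reflexive oriented graphs in which every out-neighbourhood, or every in-neighbourhood, is a tournament (Theorem~\ref{t-dich}). The problem is \NP-complete if there is a directed cycle and is in \Ptime\ otherwise. If both neighbourhood conditions hold, \Ptime\ improves to \NL.

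Finally, in Section~\ref{s-sep}, we construct a reflexive undirected graph and a reflexive semicomplete digraph for which surjective colouring is in \Ptime\ and retraction is \NP-complete (Theorem~\ref{t-sep}). For the undirected graph, compaction is \NP-complete too. Assuming $\Ptime\ne\NP$, this settles the questions of the previous paragraph and refutes the conjecture. It also shows that the agreement with retraction found in \cite{LMP} does not extend from tournaments to semicomplete digraphs.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Digraphs may have loops, and are finite except for one infinite path in Section~\ref{s-powers}. We write $u\to v$ if $(u,v)$ is an edge. A vertex is \emph{reflexive} if it has a loop, and a digraph is reflexive if all its vertices are. The subgraph of $H$ induced by its reflexive vertices is denoted by $H^\circ$.

A \emph{double edge} is a pair of distinct vertices with $u\to v\to u$. An \emph{oriented graph} is a digraph without double edges; loops are allowed. A digraph is \emph{semicomplete} if any two distinct vertices are joined by at least one edge, and a \emph{tournament} is a semicomplete oriented graph. Undirected graphs are identified with symmetric digraphs. Loops do not count as directed cycles, and \emph{acyclic} means having no directed cycle. Thus a tournament is transitive exactly when it is acyclic.

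The power $A^n$ of a digraph $A$ has vertex set $V(A)^n$, with $x\to y$ if $x_i\to y_i$ for all $i$. If $A$ is reflexive and strongly connected, then so is $A^n$, as we may move one coordinate at a time. The \emph{diagonal} of a map $f$ on $A^n$ is the map $a\mapsto f(a,\dots,a)$. A \emph{polymorphism} of $H$ is a homomorphism $H^n\to H$.

\medskip\noindent
\textbf{Radical Connectivity.}
The following notion is taken from \cite{GMZ}.

\begin{definition}
A reflexive digraph is \emph{radically connected} if each of its homomorphisms to an oriented graph is constant.
\end{definition}

A homomorphism to an oriented graph identifies the two ends of every double edge. So a reflexive digraph is radically connected precisely when contracting double edges, for as long as any remain, leaves a single vertex.

\medskip\noindent
\textbf{Two Known Results.}
An instance of \emph{Label Cover} with $m$ labels consists of a non-empty bipartite graph $(U,V,E)$ without isolated vertices, together with a map $\pi_e\colon[m]\to[m]$ for each $e\in E\subseteq U\times V$. A labelling $\lambda\colon U\cup V\to[m]$ \emph{satisfies} $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$.

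\begin{theorem}[\cite{ALMSS,Raz}]\label{t-lc}
For every $\varepsilon>0$ there is an $m$ such that it is \NP-hard to distinguish Label Cover instances with $m$ labels in which some labelling satisfies all edges from those in which no labelling satisfies more than $\varepsilon|E|$ edges.
\end{theorem}

A \emph{semilattice} operation is an idempotent, commutative and associative binary operation. A \emph{majority} operation is a ternary operation that returns $x$ whenever at least two of its arguments equal $x$. Consider the problem of extending a given partial map $V(G)\to V(H)$ to a homomorphism. It is in \Ptime\ if $H$ has a semilattice polymorphism \cite{JCG}, and in \NL\ if $H$ has a majority polymorphism \cite{DK}. Running through all choices of one preimage for each vertex of $H$ gives the following standard consequence.

\begin{lemma}\label{l-easy}
\Surj{H} is in \Ptime\ if $H$ has a semilattice polymorphism, and in \NL\ if $H$ has a majority polymorphism.
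\end{lemma}

\section{Homomorphisms from Powers to Oriented Graphs}\label{s-powers}

Throughout this section, $A$ is a strongly connected reflexive digraph on at least two vertices and $K$ is an oriented graph. The only property of $K$ we use, besides finiteness, is that $c\to d\to c$ implies $d=c$. This observation also underlies the cylinder gadget of \cite{LMP} and arguments in \cite{GMZ,KLP}.

Let $P$ be the digraph on $\mathbb Z$ with edges $t\to t$ and $t\to t+1$. In $P^n$ we have $x\to y$ if and only if $y-x\in\{0,1\}^n$. We order $\mathbb Z^n$ coordinatewise, and take minima and maxima coordinatewise.

\begin{lemma}\label{l-box}
Let $F\colon P^n\to K$ be a homomorphism that takes the value $c$ at every vertex of a directed walk $p_0\to p_1\to\dots\to p_r$. Then $F(x)=c$ for all $x$ with $p_0\le x\le p_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$, and put $x^-=\min(x,p_{r-1})$ and $x^+=\max(x,p_1)$. Then $p_0\le x^-\le p_{r-1}$ and $p_1\le x^+\le p_r$, so $F(x^-)=F(x^+)=c$ by induction. With $\mathbf 1=(1,\dots,1)$, we have $x\le p_r\le p_{r-1}+\mathbf 1$ and $p_1\le p_0+\mathbf 1\le x+\mathbf 1$. Hence $x^-\to x\to x^+$. It follows that $c\to F(x)\to c$, and so $F(x)=c$.
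\end{proof}

Fix $k\ge2$ such that $A$ has a closed directed walk of length $k$ through all its vertices. For $a\in V(A)$, define $w_a\colon P\to A$ by following this walk from $a$ back to $a$ on $\{0,\dots,k\}$, and by setting $w_a(t)=a$ for $t\le0$ and for $t\ge k$. As $A$ is reflexive, $w_a$ is a homomorphism. It maps $\{0,\dots,k\}$ onto $V(A)$.

\begin{lemma}\label{l-diag}
A homomorphism $f\colon A^n\to K$ with constant diagonal is constant.
\end{lemma}

\begin{proof}
Choose any $a$ and let $F(z)=f(w_a(z_1),\dots,w_a(z_n))$. Then $F$ is constant on the walk $(t,\dots,t)$, $t=0,\dots,k$. By Lemma~\ref{l-box} it is constant on $\{0,\dots,k\}^n$, and $w_a$ maps this set coordinatewise onto $V(A)^n$.
\end{proof}

By Ramsey's theorem there is an integer $s=s(A,K)$ with the following property: for every colouring of the $(k-1)$-subsets of $[s]$ with $|V(K)|$ colours, some set of size $2k-1$ has all its $(k-1)$-subsets of one colour. The next lemma is the key step.

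\begin{lemma}\label{l-wave}
For every homomorphism $f\colon A^s\to K$ and every $a\in V(A)$, there is an $i\in[s]$ such that no change in the $i$th entry of $(a,\dots,a)$ alters the value of $f$.
\end{lemma}

\begin{proof}
Write $w=w_a$. Give the set $\{i_1<\dots<i_{k-1}\}\subseteq[s]$ the colour $f(x)$, where $x_{i_l}=w(k-l)$ for $l\in[k-1]$ and all other entries of $x$ are $a$. Let all $(k-1)$-subsets of $\{m_1<\dots<m_{2k-1}\}$ have colour $c$. Define $F\colon P^{2k-1}\to K$ by $F(z)=f(x)$, where now $x_{m_j}=w(z_j)$ for $j\in[2k-1]$ and all other entries of $x$ are $a$. Since $a$ has a loop, $F$ is a homomorphism.

Consider the directed walk
\[
p_t=(t-1,\,t-2,\,\dots,\,t-(2k-1)),\qquad t=k,\dots,2k.
\]
The entries of $p_t$ in positions $t-k+1,\dots,t-1$ are $k-1,\dots,1$. Every other entry is at most $0$ or at least $k$, so $w$ sends it to $a$. Thus $F(p_t)$ is the colour of $\{m_{t-k+1},\dots,m_{t-1}\}$, which is $c$.

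By Lemma~\ref{l-box}, $F(z)=c$ whenever $k-j\le z_j\le 2k-j$ for all $j$. We may take $z_j=k$ for $j<k$, $z_j=0$ for $j>k$, and any $z_k\in\{0,\dots,k\}$. Then $w(z_j)=a$ for $j\ne k$, while $w(z_k)$ is an arbitrary vertex of $A$. So $i=m_k$ is as required.
\end{proof}

Lemma~\ref{l-wave} is a bound on block sensitivity. We convert it into a bound on certificate size by the argument of Nisan \cite{Nisan}. Let $f\colon A^n\to K$ be a homomorphism and let $a\ne b$ be vertices of $A$. Call $J\subseteq[n]$ an \emph{$(a,b)$-certificate} for $f$ if $f(x)=f(a,\dots,a)$ for every $x\in\{a,b\}^n$ that equals $a$ on $J$.

\begin{lemma}\label{l-cert}
For all $n$ and all $a\ne b$, every homomorphism $f\colon A^n\to K$ has an $(a,b)$-certificate of size less than $s^2$.
\end{lemma}

\begin{proof}
For $Y\subseteq[n]$, let $x^Y$ equal $b$ on $Y$ and $a$ elsewhere. Call $Y$ \emph{sensitive} if $f(x^Y)\ne f(x^\emptyset)$. As $A$ is reflexive, identifying variables of $f$, or fixing them to constants, again gives a homomorphism.

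There are no $s$ pairwise disjoint sensitive sets. Otherwise, identify the variables within each of these sets and fix all others to $a$. The resulting homomorphism $A^s\to K$ contradicts Lemma~\ref{l-wave} at $(a,\dots,a)$.

An inclusion-minimal sensitive set $Y$ has fewer than $s$ elements. Otherwise, keep $s$ of the variables in $Y$ and fix all others as in $x^Y$. At $(b,\dots,b)$ the resulting homomorphism has value $f(x^Y)$. By minimality, changing any one entry to $a$ changes this value to $f(x^\emptyset)$. This again contradicts Lemma~\ref{l-wave}.

Let $J$ be the union of a maximal family of pairwise disjoint minimal sensitive sets. Then $|J|\le(s-1)^2$. Every sensitive set contains a minimal one and therefore meets $J$. Hence $J$ is an $(a,b)$-certificate.
\end{proof}

\section{Hardness and a Dichotomy for Reflexive Out-Tournaments}\label{s-dich}

In the first two subsections we fix a digraph $H$ and a strong component $A$ of $H^\circ$ that is not radically connected. We also fix a non-constant homomorphism $q$ from $A$ to an oriented graph $K$, and put $s=s(A,K)$.

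\subsection{The NP-Hardness Gadget}

We use the long-code construction that is standard for promise constraint satisfaction, where small fixing sets of coordinates are a familiar source of hardness \cite{AGH,BBKO,BG}. The additional task here is to show that surjectivity alone forces a non-trivial solution.

Let $I$ be a Label Cover instance with $m$ labels. Take the disjoint union of $H$ and one copy of $A^m$ for each $u\in U\cup V$. Form the digraph $G(I)$ by making the following identifications.
\begin{itemize}
\item For each $a\in V(A)$, identify $(a,\dots,a)$ in every copy with the vertex $a$ of $H$.
\item For each $e=(u,v)\in E$ and $y\in V(A)^m$, identify $y$ in the copy for $v$ with $y\circ\pi_e=(y_{\pi_e(1)},\dots,y_{\pi_e(m)})$ in the copy for $u$.
\end{itemize}
A homomorphism $G(I)\to H$ is thus the same as an endomorphism $\varphi$ of $H$ together with homomorphisms $f_u\colon A^m\to H$, for $u\in U\cup V$, that all have diagonal $\varphi|_A$ and satisfy
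\begin{equation}\label{e-minor}
f_v(y)=f_u(y\circ\pi_e)\qquad\text{for all }e=(u,v)\in E\text{ and }y\in V(A)^m.
\end{equation}

\begin{lemma}\label{l-complete}
If some labelling satisfies all edges of $I$, then $G(I)$ has a surjective homomorphism to $H$.
\end{lemma}

\begin{proof}
Given such a labelling $\lambda$, let $\varphi$ be the identity and let $f_u(x)=x_{\lambda(u)}$. Condition (\ref{e-minor}) reads $y_{\lambda(v)}=y_{\pi_e(\lambda(u))}$, which holds.
\end{proof}

In the other direction, $\varphi$ need not be an automorphism, and it need not map $A$ to itself. The following weaker conclusion will be enough.

\begin{lemma}\label{l-locate}
If $G(I)$ has a surjective homomorphism to $H$, then there are homomorphisms $g_u\colon A^m\to K$, for $u\in U\cup V$, that satisfy (\ref{e-minor}) and have a common non-constant diagonal.
\end{lemma}

\begin{proof}
Let the surjective homomorphism be given by $\varphi$ and the maps $f_u$. Reflexive vertices have reflexive images. So every loopless vertex of $H$ is the image under $\varphi$ of a loopless vertex, and $\varphi$ permutes the loopless vertices. Consequently $H^\circ$ is covered by $\varphi(H^\circ)$ and the images of the $f_u$.

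For a strong component $C$ of $H^\circ$, let $\rho(C)$ be the strong component of $H^\circ$ that contains $\varphi(C)$. Put $B=\rho(A)$. The image of each $f_u$ is strongly connected and contains $\varphi(A)$, so it lies in $B$. It follows that $\rho$ is onto, and hence is a permutation of the strong components. It follows further that $\varphi$ maps $C$ \emph{onto} $\rho(C)$ for every $C\ne A$, and that $B$ is the union of the images of the $f_u$.

Let $r\ge1$ be least with $\rho^r(A)=A$. None of $\rho(A),\dots,\rho^{r-1}(A)$ equals $A$, so $\varphi^{r-1}$ maps $B$ onto $A$. (If $r=1$, this map is the identity.) Therefore $g=q\circ\varphi^{r-1}$ is a non-constant homomorphism $B\to K$.

The maps $g_u=g\circ f_u$ satisfy (\ref{e-minor}) and have the common diagonal $g\circ\varphi|_A$. If this diagonal were constant, then by Lemma~\ref{l-diag} all the $g_u$ would be constant with the same value. Since the images of the $f_u$ cover $B$, the map $g$ would be constant, a contradiction.
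\end{proof}

\subsection{Final Steps for Hardness}

\begin{lemma}\label{l-sound}
If $G(I)$ has a surjective homomorphism to $H$, then some labelling satisfies more than $s^{-4}|E|$ edges of $I$.
\end{lemma}

\begin{proof}
Take the maps $g_u$ of Lemma~\ref{l-locate}. Let $\delta$ be their diagonal, and choose $a,b$ with $\delta(a)\ne\delta(b)$. By Lemma~\ref{l-cert} we can choose an $(a,b)$-certificate $J_u$ for $g_u$ for each $u\in U$, and a $(b,a)$-certificate $J_v$ for $g_v$ for each $v\in V$, all of size less than $s^2$.

We claim that $\pi_e(J_u)\cap J_v\ne\emptyset$ for every $e=(u,v)\in E$. Suppose not, and let $y$ equal $a$ on $\pi_e(J_u)$ and $b$ elsewhere. Then $y$ equals $b$ on $J_v$, so $g_v(y)=\delta(b)$. Also $y\circ\pi_e$ equals $a$ on $J_u$, so $g_u(y\circ\pi_e)=\delta(a)$. This contradicts (\ref{e-minor}).

In particular, all the certificates are non-empty. Label each vertex independently with a uniformly random element of its certificate. By the claim, each edge is satisfied with probability greater than $s^{-4}$, and the lemma follows by taking expectations.
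\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t-main}
Let $H$ be a digraph such that some strong component of $H^\circ$ is not radically connected. Then \Surj{H} is \NP-complete.
\end{theorem}

\begin{proof}
The problem is clearly in \NP. Apply Theorem~\ref{t-lc} with $\varepsilon=s^{-4}$. The resulting $m$ depends only on $H$, so $G(I)$ can be built in polynomial time. By Lemmas~\ref{l-complete} and~\ref{l-sound}, deciding whether $G(I)$ has a surjective homomorphism to $H$ distinguishes the two kinds of instance.
\end{proof}

\begin{corollary}\label{c-oriented}
Let $H$ be an oriented graph with a directed cycle whose vertices are all reflexive. Then \Surj{H} is \NP-complete.
\end{corollary}

\begin{proof}
The strong component of $H^\circ$ containing the cycle is an oriented graph on more than one vertex. Its identity map shows that it is not radically connected.
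\end{proof}

A digraph is \emph{retract-trivial} if its only idempotent endomorphisms are the identity and constant maps. This is weaker than being endo-trivial. A retract-trivial reflexive digraph on at least three vertices is strongly connected and has no double edge \cite[Section 3]{LMP}. Hence Corollary~\ref{c-oriented} gives \NP-completeness for all these digraphs, and not only for the endo-trivial ones.

\subsection{The Tractable Cases}

An oriented graph is an \emph{out-tournament} if the out-neighbours of each vertex induce a tournament, and an \emph{in-tournament} if the in-neighbours of each vertex do. It is a \emph{local tournament} if it is both. Tournaments and directed cycles of length at least three are local tournaments.

\begin{lemma}\label{l-semilattice}
An acyclic reflexive out-tournament $H$ has a semilattice polymorphism. If $H$ is a local tournament, then it also has a majority polymorphism.
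\end{lemma}

\begin{proof}
Number the vertices so that every non-loop edge goes to a vertex with a higher number. If $x$ has an out-neighbour other than itself, call the lowest-numbered one its \emph{parent}. This defines a rooted forest. Write $x\preceq y$ if $y$ is $x$ or an ancestor of $x$. We claim that
\begin{equation}\label{e-tree}
\text{if }x\to x',\text{ then }x\preceq x'\text{ and }y\to x'\text{ whenever }x\preceq y\preceq x'.
\end{equation}
This is clear if $x'$ is $x$ or its parent. Otherwise the parent of $x$ and $x'$ are distinct out-neighbours of $x$, so they are joined by an edge, which must point to $x'$. The claim then follows by downward induction on the number of $x$.

Arrange the trees in a sequence, and extend $\preceq$ to a partial order $\le$ by placing each tree entirely above the earlier ones. Any two vertices have a least upper bound $x\vee y$, and $\vee$ is a semilattice operation.

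Let $x\to x'$ and $y\to y'$. If these edges lie in different trees, then $(x\vee y,x'\vee y')$ is one of them. Otherwise put $z=x\vee y$. Both $x'$ and $y'$ are comparable with $z$. If neither is above $z$, then $x'\vee y'=z$, and $z$ has a loop. In the remaining case $x'\vee y'$ is one of $x',y'$, say $x'$, and $x\preceq z\preceq x'$. Then $z\to x'$ by (\ref{e-tree}). So $\vee$ is a polymorphism.

Now let $H$ be a local tournament. Two children of one vertex would be joined by an edge, contrary to (\ref{e-tree}). So $\le$ is linear and $\vee=\max$. We check that $\min$ is a polymorphism too. Let $x\to x'$ and $y\to y'$ with $x\le y$. There is nothing to prove if $x'\le y'$. Otherwise $x\le y'<x'$, so $y'\to x'$ by (\ref{e-tree}). Then $x$ and $y'$ are in-neighbours of $x'$ with $x\le y'$, which gives $x\to y'$, as required. Hence $\max(\min(x,y),\min(y,z),\min(x,z))$ is a majority polymorphism.
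\end{proof}

\begin{theorem}\label{t-dich}
Let $H$ be a reflexive out-tournament or in-tournament. If $H$ has a directed cycle, then \Surj{H} is \NP-complete. Otherwise it is in \Ptime, and it is in \NL\ if $H$ is a local tournament.
\end{theorem}

\begin{proof}
Reversing all edges of both the input and the target does not change the answer, so we may assume that $H$ is an out-tournament. Apply Corollary~\ref{c-oriented} and Lemmas~\ref{l-easy} and~\ref{l-semilattice}.
\end{proof}

For tournaments, Theorem~\ref{t-dich} is exactly the main theorem of \cite{LMP}.

\section{Separating Surjective Colouring from Retraction}\label{s-sep}

In this section we prove the following.

\begin{theorem}\label{t-sep}
There are a reflexive undirected graph $H_1$ and a reflexive semicomplete digraph $H_2$, each on $34$ vertices, such that
\begin{enumerate}
\item \Surj{H_1} and \Surj{H_2} are in \Ptime;
\item \Ret{H_1}, \Ret{H_2} and \Comp{H_1} are \NP-complete.
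\end{enumerate}
\end{theorem}

The guiding idea comes from Zhuk's $5$-ary example \cite{ZhukNR}: any instance rich enough to be hard should have an easy surjective solution. In our graphs a vertex $p$ forces the variables of a formula to take truth values. But any clause that still has three options can itself take the colour $p$, and this releases the variables.

\subsection{The Construction}

We begin with $19$ vertices, divided into eight \emph{sorts} $D_1,\dots,D_8$. These are the clause sort $C$, the variable sort $X$ and six literal sorts:
\[
C=\{c_1,c_2,c_3,p\},\qquad X=\{0,1,*\},\qquad L_{ij}=\{\top_{ij},\bot_{ij}\},
\]
where $i\in[3]$ and $j\in\{0,1\}$. In $H_1$ any two of these vertices are adjacent, with the following exceptions, for all $i$ and $j$:
\begin{itemize}
\item[(N1)] $c_i$ and $\bot_{ij}$;
\item[(N2)] $p$ and $\bot_{ij}$;
\item[(N3)] $\top_{ij}$ and the vertex $1-j$ of $X$;
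\item[(N4)] $p$ and $*$;
\item[(N5)] $c_3$ and any vertex of $X$;
\item[(N6)] two vertices from different literal sorts.
\end{itemize}
Add eight \emph{guards} $g_1,\dots,g_8$, where the neighbours of $g_\sigma$ are itself and the vertices of $D_\sigma$. Add seven \emph{wild} vertices $z_1,\dots,z_7$, adjacent to all vertices except the guards. Every vertex has a loop. This defines $H_1$.

Next arrange the vertices in the sequence of \emph{blocks}
\[
D_1\cup\{g_1\},\quad\{z_1\},\quad D_2\cup\{g_2\},\quad\{z_2\},\quad\dots,\quad\{z_7\},\quad D_8\cup\{g_8\}.
\]
Obtain $H_2$ from $H_1$ by adding the edge $a\to b$ whenever $a$ is in an earlier block than $b$. Each block is a clique of $H_1$, so $H_2$ is semicomplete. Its double edges are exactly the non-loop edges of $H_1$.

Say that $a'$ \emph{dominates} $a$ if every in-neighbour of $a$ is an in-neighbour of $a'$, and likewise for out-neighbours. In a homomorphism to a reflexive digraph, the value $a$ of any one vertex can then be replaced by $a'$. In both $H_1$ and $H_2$, the vertex $c_1$ dominates $p$, and each vertex of $D_\sigma$ dominates $g_\sigma$.

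\subsection{The Algorithm}

\begin{lemma}\label{l-alg}
For $H\in\{H_1,H_2\}$, \Surj{H} is in \Ptime.
\end{lemma}

\begin{proof}
Let $G$ be the input. We run through all injective maps $w\colon V(H)\to V(G)$ for which $w(a)\mapsto a$ is a homomorphism on the subgraph induced by the image of $w$. The vertices $w(a)$ are the \emph{witnesses}. Say that $w$ \emph{extends} if this partial homomorphism extends to $G$. Clearly $G$ is a yes-instance if and only if some $w$ extends. So it suffices, for each $w$, either to establish that $w$ does not extend or to find some surjective homomorphism. By domination, if $w$ extends, then it has an extension in which no non-witness is mapped to a guard or to $p$.

\smallskip\noindent
\emph{Step 1: assigning sorts.}
For a non-witness $v$, let $\Lambda_0(v)$ be the set of non-guard values for $v$ that respect all edges between $v$ and $w(g_1),\dots,w(g_8)$. If $H=H_1$, an edge between $v$ and $w(g_\sigma)$ restricts $v$ to $D_\sigma$. If $H=H_2$, it restricts $v$ either to the blocks from that of $g_\sigma$ onwards, or to the blocks up to that of $g_\sigma$. In both cases $\Lambda_0(v)$ is empty, is a sort, or contains a wild vertex. If some $\Lambda_0(v)$ is empty, then $w$ does not extend, so assume otherwise.

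Call $v$ \emph{sorted}, with sort $D(v)$, if it is a non-witness with $\Lambda_0(v)=D(v)$ a sort, or if it is the witness of a vertex in the sort $D(v)$. Give each remaining vertex a \emph{default value}: $a$ for a witness $w(a)$, and a wild vertex in $\Lambda_0(v)$ for a non-witness $v$.

Define an undirected graph $G'$ on the sorted vertices. If $H=H_1$, join two of them when $G$ has an edge between them. If $H=H_2$, join $u$ and $v$ when $u\to v$ in $G$ and $D(u)$ comes later than $D(v)$. We observe the following.
\begin{itemize}
\item[$(\dagger)$] A map that sends each sorted vertex into its sort, and all other vertices to their default values, is a homomorphism $G\to H$ if and only if it restricts to a homomorphism $G'\to H_1$.
\end{itemize}
Indeed, edges at the witnesses of guards are respected by the choice of $w$ and of $\Lambda_0$, since a guard does not distinguish between vertices of one sort. Any other edge with a wild value at one end is respected automatically. For edges between sorted vertices, the assertion follows from the definition of $H_2$.

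Give the sorted vertices lists, namely $\Lambda(w(a))=\{a\}$ for witnesses and $\Lambda(v)=D(v)\setminus\{p\}$ for non-witnesses. By $(\dagger)$ and domination, $w$ extends if and only if $G'$ has a homomorphism to $H_1$ that respects the lists.

\smallskip\noindent
\emph{Step 2: pruning the lists.}
Repeatedly delete a value $a$ from $\Lambda(v)$ if some neighbour of $v$ in $G'$ has no value in its list adjacent to $a$ in $H_1$. This preserves all solutions. If a list becomes empty, then $w$ does not extend. Otherwise one of two cases occurs.

\smallskip\noindent
\emph{Case 1: no list equals $\{c_1,c_2,c_3\}$.}
Any list of size greater than two is then $X$. Suppose that $\Lambda(v)=X$. No neighbour of $v$ has $c_3$ in its list, by (N5). The only list containing $p$ is $\Lambda(w(p))=\{p\}$, and $w(p)$ is not a neighbour of $v$ because $*\in\Lambda(v)$. As $*$ is adjacent to all vertices of all sorts except $c_3$ and $p$, we may replace $\Lambda(v)$ by $\{*\}$. Now all lists have size at most two, and whether $w$ extends is an instance of \textsc{2-Sat}.

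\smallskip\noindent
\emph{Case 2: some vertex $x$ has list $\{c_1,c_2,c_3\}$.}
Note that $x$ is not a witness. Define $h(x)=p$ and $h(w(p))=c_1$. For every other sorted vertex $v$, choose $h(v)\in\Lambda(v)$ as follows, except that $*$ may be used even if it is not in the list:
\begin{itemize}
\item in sort $L_{ij}$, choose $\top_{ij}$ if it is in the list, and $\bot_{ij}$ otherwise;
\item in sort $X$, choose the unique value if the list is a singleton, and $*$ otherwise;
\item in sort $C$, choose any value from the list.
\end{itemize}
We check that no edge of $G'$ is mapped to one of the pairs (N1)--(N6).

If $h(v)$ is $0$, $1$ or some $\bot_{ij}$, then $\Lambda(v)=\{h(v)\}$. So $h(v)$ is adjacent to every value in the list of every neighbour of $v$. In particular, a vertex with value $\bot_{ij}$ is adjacent neither to $w(p)$, whose list contains $p$, nor to $x$, whose list contains $c_i$. All other vertices of sort $C$, and all vertices of literal sorts, take values from their lists. This rules out (N1), (N2) and (N3).

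A vertex with value $p$ or $c_3$ has $c_3$ in its list, so it has no neighbour of sort $X$. This rules out (N4) and (N5). Finally, an edge between different literal sorts would have emptied a list, which rules out (N6).

By $(\dagger)$, the map $h$ together with the default values is a homomorphism $G\to H$. It sends $x$ to $p$, and $w(a)$ to $a$ for every $a\ne p$. So it is surjective.
\end{proof}

\subsection{Hardness of Retraction and Compaction}

Let $\Phi$ be an instance of \textsc{3-Sat} with three literals in each clause. Build an undirected graph $G_\Phi$ by adding the following vertices to $H_1$, each with a designated sort.
\begin{itemize}
\item For each variable, add a vertex of sort $X$ adjacent to $p$.
\item For each clause, add a vertex of sort $C$.
\item For the $i$th literal of each clause, add a vertex of sort $L_{ij}$, where $j$ is the value of its variable that makes the literal true. Join it to the vertices of its clause and its variable.
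\end{itemize}
Join each new vertex of sort $D_\sigma$ to $g_\sigma$ and to all wild vertices.

\begin{lemma}\label{l-ret}
$G_\Phi$ retracts to $H_1$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
The common neighbours of $g_\sigma$ and $z_1$ in $H_1$ are the vertices of $D_\sigma$. So a retraction maps every new vertex into its sort. By (N4), each variable receives $0$ or $1$. By (N1) and (N2), each clause has a literal that receives a value $\top_{ij}$. By (N3), the variable of this literal receives $j$. Hence $\Phi$ is satisfied.

Conversely, take a satisfying assignment. Map the variables to their values, true literals to $\top_{ij}$ and false literals to $\bot_{ij}$. Map each clause to some $c_i$ such that its $i$th literal is true. This defines a retraction.
\end{proof}

\begin{lemma}\label{l-comp}
If $G_\Phi$ has a compaction to $H_1$, then it retracts to $H_1$.
\end{lemma}

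\begin{proof}
Let $h$ be a compaction, and let $z$ be a wild vertex. In $G_\Phi$, the vertex $z$ is adjacent to everything except the eight guards. Since $h$ is surjective, $h(z)$ has at most eight non-neighbours in $H_1$. A guard has more than eight. So does a vertex of a sort, which is non-adjacent to seven guards and, by (N1)--(N6), to at least two further vertices. Hence $h(z)$ is wild.

It follows that $h$ maps non-guards to non-guards. By surjectivity it permutes the guards, say $h(g_\sigma)=g_{\tau(\sigma)}$. Every vertex of sort $D_\sigma$ in $G_\Phi$, old or new, is adjacent to $g_\sigma$ and is therefore mapped into $D_{\tau(\sigma)}$. So these vertices form the whole preimage of $D_{\tau(\sigma)}$, and $h$ permutes the wild vertices.

The set $D_{\tau(\sigma)}$ is a clique on at least two vertices, and $h$ must cover its non-loop edges. The only non-loop edges of $G_\Phi$ between vertices of sort $D_\sigma$ lie in the original set $D_\sigma$. Hence $h(D_\sigma)=D_{\tau(\sigma)}$. Thus the restriction $\alpha$ of $h$ to $H_1$ is a surjective endomorphism of a finite graph, that is, an automorphism. Then $\alpha^{-1}\circ h$ is a retraction.
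\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sep}]
Part 1 is Lemma~\ref{l-alg}. The problems in part 2 are all in \NP. Lemma~\ref{l-ret} gives hardness of \Ret{H_1}. Since every retraction is a compaction, Lemma~\ref{l-comp} then gives hardness of \Comp{H_1}.

For $H_2$, add the remaining edges of $H_2$ to the copy of $H_1$ in $G_\Phi$. Every edge at a new vertex is a double edge, and the double edges of $H_2$ are those of $H_1$. So the resulting digraph retracts to $H_2$ if and only if $G_\Phi$ retracts to $H_1$.
\end{proof}

\section{Conclusion}

We have shown that a single directed cycle makes \Surj{H} \NP-complete for any reflexive oriented graph $H$. This reduces the classification for reflexive oriented graphs to the acyclic case. We have settled that case for out-tournaments and in-tournaments, but not in general. In particular, it remains open for partial orders.

Theorem~\ref{t-sep} shows that, unless $\Ptime=\NP$, a classification for reflexive graphs or reflexive semicomplete digraphs must differ from the one for retraction. Is there a similar example among acyclic reflexive oriented graphs? Is there a graph for which compaction is tractable while retraction is \NP-complete?

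Finally, it is asked in \cite{LMP} whether every polymorphism of a retract-trivial reflexive digraph on at least three vertices is essentially unary. Corollary~\ref{c-oriented} gives the hardness result that would follow from a positive answer, but leaves the algebraic question open.

\begin{thebibliography}{99}

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45 (1998).

\bibitem{AGH} P. Austrin, V. Guruswami and J. H{\aa}stad. $(2+\varepsilon)$-Sat is NP-hard. \emph{SIAM J. Comput.} 46 (2017).

\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin and J. Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68 (2021).

\bibitem{BKM} M. Bodirsky, J. K\'ara and B. Martin. The complexity of surjective homomorphism problems -- a survey. \emph{Discrete Appl. Math.} 160 (2012).

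\bibitem{BG} J. Brakensiek and V. Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. \emph{SIAM J. Comput.} 50 (2021).

\bibitem{Bulatov} A. Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{Proc. FOCS 2017}.

\bibitem{Chen14} H. Chen. An algebraic hardness criterion for surjective constraint satisfaction. \emph{Algebra Universalis} 72 (2014).

\bibitem{Chen20} H. Chen. Algebraic global gadgetry for surjective constraint satisfaction. arXiv:2005.11307.

\bibitem{DK} V. Dalmau and A. Krokhin. Majority constraints have bounded pathwidth duality. \emph{European J. Combin.} 29 (2008).

\bibitem{GMZ} G. Gyenizse, M. Mar\'oti and L. Z\'adori. Connectivity notions on compatible digraphs in equational classes. arXiv:2603.16613.

\bibitem{JCG} P. Jeavons, D. Cohen and M. Gyssens. Closure properties of constraints. \emph{J. ACM} 44 (1997).

\bibitem{Korchagin} N. P. Korchagin. \emph{Complexity of the surjective homomorphism problem for cycles} (in Russian). Dissertation, Moscow State University.

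\bibitem{KLP} \'A. Kunos, B. Larose and D. E. Pazmi\~no Pullas. S{\l}upecki digraphs. arXiv:2407.18167.

\bibitem{LLP} I. Larivi\`ere, B. Larose and D. E. Pazmi\~no Pullas. Surjective polymorphisms of directed reflexive cycles. arXiv:2206.11390.

\bibitem{LMP} B. Larose, B. Martin and D. Paulusma. Surjective H-colouring over reflexive digraphs. \emph{ACM Trans. Comput. Theory} 11 (2019); arXiv:1709.09486.

\bibitem{Nisan} N. Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.} 20 (1991).

\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27 (1998).

\bibitem{Vikas} N. Vikas. Computational complexity relationship between compaction, vertex-compaction, and retraction. \emph{J. Discrete Algorithms} 52--53 (2018).

\bibitem{ZhukCSP} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67 (2020).

\bibitem{ZhukNR} D. Zhuk. No-Rainbow problem and the surjective constraint satisfaction problem. \emph{Proc. LICS 2021}; arXiv:2003.11764.

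\end{thebibliography}

\end{document}
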